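\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\spn}{span}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\BB}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lip}[2]{{}_{#1}\langle #2\rangle}
\newcommand{\rip}[2]{\langle #2\rangle_{#1}}

\begin{document}

\title[Commuting Proper Actions]{The Symmetric Imprimitivity Theorem for Arbitrary Commuting Proper Actions}
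\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two commuting actions which are proper in Rieffel's sense, the product of the two dense subalgebras completes to the tensor-product bimodule of the symmetric imprimitivity theorem. This removes every auxiliary hypothesis from a theorem of an Huef, Raeburn and Williams, except that the crossed products in it must exist. We determine the pairs of groups for which they always do.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric imprimitivity theorem of Green and Rieffel \cite{rie82}, like its extensions by Raeburn \cite{rae} and Kasparov \cite{kas}, starts from two groups acting freely and properly on one space. In \cite{hrw}, an Huef, Raeburn and Williams dispensed with the space. They took commuting actions $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ which are proper and saturated, in the sense of Rieffel \cite{rie90}, with respect to one dense $*$-subalgebra $C_0$. They proved that the crossed products $C^\tau\rtimes_rK$ and $C^\sigma\rtimes_rH$ of the generalized fixed-point algebras are Morita equivalent through a tensor product of two bimodules, and that this tensor product is a completion of $C_0$.

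Their theorem \cite[Theorem~3.7]{hrw} has seven further hypotheses. There is a continuity condition (1), four integrability conditions (2a), (2b), (2d) and (3b), a condition (2c) that certain double integrals belong to $C_0$, and a second saturation condition (3a). These are verified in \cite{hrw} when there is, after all, a free and proper space whose function algebra maps equivariantly into $M(C)$. Buss and Echterhoff \cite[Theorem~5.14]{be-imp} later treated such \emph{weakly proper} actions without assuming freeness, and for full and exotic norms as well as the reduced one. They also found proper actions which are not weakly proper \cite{be-rie}. For general proper actions we know of no result which goes beyond \cite{hrw}.

Here we show that none of the six conditions (2a)--(3b) is needed if one completes the dense subalgebra $C_0^2=\spn C_0C_0$. We also show that (1) is equivalent to continuity of the actions on $C^\tau$ and $C^\sigma$, without which the crossed products are undefined. Thus \emph{whenever $C^\tau\rtimes_rK$ and $C^\sigma\rtimes_rH$ exist, $C_0^2$ completes to an imprimitivity bimodule between them, and this bimodule is isomorphic to the tensor product} (Corollary~\ref{cor-main}). If the inner products happen to be integrable on all of $C_0$, then $C_0$ has the same completion, so the bimodule of \cite{hrw} is recovered.

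Our main result, Theorem~\ref{thm-main}, applies to every pair of commuting proper actions. The two dense subalgebras may be unrelated, and neither saturation nor continuity is assumed. In this generality the coefficient algebras are the generalized fixed-point algebras $(C\rtimes_rK)^\tau$ and $(C\rtimes_rH)^\sigma$. Imprimitivity theorems of this shape were proved by Abadie for commutative $C$ \cite[\S2]{aba} and by Buss and Echterhoff for weakly proper actions \cite[\S5]{be-imp}. For saturated actions the bare Morita equivalence of these two algebras follows from \cite[Corollary~2.10]{be-rie}; what is new is the concrete bimodule and its decomposition. In \S\ref{sec-full} we give a version for full crossed products.

One would like to delete all seven hypotheses from \cite{hrw} and change nothing else. The examples in \S\ref{sec-ex} show that the resulting statement is false, for two separate reasons. First, the action of $K$ on $C^\tau$ is automatically continuous if and only if $H$ is compact or $K$ is discrete (Theorem~\ref{thm-discts}), although it is continuous for all groups when $C^\tau$ is $\sigma$-unital. Second, the inner products need not exist on $C_0$, even for two actions of $\Z$ on $c_0(\Z^2)$. A third example shows that one cannot pass to $C^\tau\rtimes_rK$ without some compatibility between the dense subalgebras and the actions.

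We do not use the proper actions on bimodules on which \cite{hrw} is based. Instead we follow Meyer \cite{mey} in viewing Rieffel's bimodules as spaces of operators, and multiply these operators together. For discrete groups the resulting norm estimate is a case of Livshits' inequality for block Schur products \cite{liv,chr}. The idea of improving a dense subspace by passing to products appears, for a single action, in \cite[\S2]{be-rie}. Two arguments of a different nature are postponed to appendices.

\section{The Tensor-Product Bimodule}\label{sec-tensor}

Throughout, $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ are commuting continuous actions of locally compact groups, and $\bar\tau,\bar\sigma$ are their extensions to $M(C)$. Nothing is assumed separable. Square brackets denote closed linear spans. A \emph{Hilbert bimodule} satisfies all the axioms for an imprimitivity bimodule except perhaps fullness of the inner products.

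The action $\tau$ is \emph{proper} with respect to a dense $\tau$-invariant $*$-subalgebra $A_0$ if the following hold for all $a,a'\in A_0$.
\begin{enumerate}
\item[(P1)] The functions $s\mapsto a^*\tau_s(a')$ and
$\rip\tau{a,a'}:s\mapsto\Delta_H(s)^{-1/2}a^*\tau_s(a')$ belong to $L^1(H,C)$.
\item[(P2)] There is a $\bar\tau$-invariant multiplier $E_\tau(aa'^*)$ of $C$ which maps $A_0$ into itself and satisfies $E_\tau(aa'^*)c=\int_H\tau_s(aa'^*)c\,ds$ for $c\in A_0$.
\end{enumerate}
Rieffel proved in \cite[\S1]{rie90} that $C^\tau:=[E_\tau(A_0A_0)]$ is then a $C^*$-algebra, that $I_\tau:=[\rip\tau{A_0,A_0}]$ is an ideal in $C\rtimes_rH$, and that $A_0$ completes to a $C^\tau$--$I_\tau$ imprimitivity bimodule $X$. The inner products are $E_\tau(aa'^*)$ and $\rip\tau{a,a'}$, and $a\cdot\rip\tau{a',a''}=E_\tau(aa'^*)a''$. The action is \emph{saturated} if $I_\tau=C\rtimes_rH$.

We assume that $\tau$ is proper with respect to $A_0$ and that $\sigma$ is proper with respect to $B_0$. For $\sigma$ we use the mirror-image conventions. Thus $B_0$ completes to an $I_\sigma$--$C^\sigma$ imprimitivity bimodule $Y$ with inner products
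\[
\lip\sigma{b,b'}(t)=\Delta_K(t)^{-1/2}b\sigma_t(b'^*)\quad\text{and}\quad E_\sigma(b^*b').
\]
The integrability conditions pass at once to the right ideal $A_1:=A_0+\spn A_0C$ and the left ideal $B_1:=B_0+\spn CB_0$, and we extend $\rip\tau{\cdot,\cdot}$ and $\lip\sigma{\cdot,\cdot}$ to these spaces by the same formulas. The next definition lets us handle reduced and full crossed products together.

\begin{definition}\label{def-real}
A \emph{realization} consists of a nondegenerate covariant representation $(\Pi,u\times v)$ of $(C,H\times K,\tau\times\sigma)$ on a Hilbert space $\LL$, Hilbert spaces $\LL'$ and $\LL''$, and linear maps $R:A_1\to\BB(\LL,\LL')$ and $S:B_1\to\BB(\LL'',\LL)$ such that
\begin{equation}\label{eq-real}
R_a^*R_{a'}=(\Pi\rtimes u)(\rip\tau{a,a'}),\qquad
S_bS_{b'}^*=(\Pi\rtimes v)(\lip\sigma{b,b'}).
\end{equation}
\end{definition}

Fix a realization, and let $D_H$, $D_K$ and $D$ be the images in $\BB(\LL)$ of $C\rtimes H$, $C\rtimes K$ and $C\rtimes(H\times K)$. We have $D_H=[\Pi(C)u(C_c(H))]=[u(C_c(H))\Pi(C)]$, and similarly for $D_K$. Therefore
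\begin{equation}\label{eq-D}
D=[D_HD_K]=[D_H\,v(C_c(K))]=[u(C_c(H))\,D_K].
\end{equation}

\begin{lemma}\label{lem-module}
For $a\in A_1$, $b\in B_1$ and $c\in C$ we have $R_{ac}=R_a\Pi(c)$ and $S_{cb}=\Pi(c)S_b$. Moreover,
\begin{equation}\label{eq-absorb}
[R(A_0)D_H]=[R(A_0)]\quad\text{and}\quad[D_KS(B_0)]=[S(B_0)].
\end{equation}
\end{lemma}

\begin{proof}
Let $N$ be either $R_{ac}-R_a\Pi(c)$ or $R_au_s-\Delta_H(s)^{-1/2}R_{\tau_s^{-1}(a)}$. By \eqref{eq-real} and covariance, $R_{a'}^*N=0$ for every $a'\in A_1$. Hence $N^*N=0$, and $N=0$. Since $A_0$ is a dense invariant subalgebra, it follows that $[R(A_0)]$ is invariant under right multiplication by $\Pi(C)$ and $u_H$.

Let $x\in[R(A_0)]$. Then $x^*x\in D_H$, so $xe_i\to x$ for an approximate identity $(e_i)$ of $D_H$, and $x\in[R(A_0)D_H]$. The identity
\[
\|xu_s-x\|^2=\|(u_s^*-1)x^*x(u_s-1)\|
\]
shows that $s\mapsto xu_s$ is norm continuous. Thus $xu(\phi)\in[R(A_0)]$ for $\phi\in C_c(H)$, which gives the reverse inclusion. For the statements about $S$, apply the same argument to $b\mapsto(S_{b^*})^*$.
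\end{proof}

We now put
\[
\XX:=[R(A_0)D],\quad \YY:=[DS(B_0)],\quad
P:=[\XX\XX^*],\quad Q:=[\YY^*\YY],\quad Z:=[\XX\YY].
\]
By \eqref{eq-real}, $J_\tau:=[\XX^*\XX]$ and $J_\sigma:=[\YY\YY^*]$ are ideals in $D$. So $P$ and $Q$ are $C^*$-algebras, $\XX$ is a Hilbert $P$--$D$ bimodule, and $\YY$ is a Hilbert $D$--$Q$ bimodule. All the operations are given by composition and adjoints.

\begin{prop}\label{prop-tensor}
In any realization the following hold.
\begin{enumerate}
\item $Z$ is a Hilbert $P$--$Q$ bimodule, and $x\otimes y\mapsto xy$ is an isomorphism of $\XX\otimes_D\YY$ onto $Z$. It is an imprimitivity bimodule if and only if $J_\tau=J_\sigma$.
\item $\XX=[R(A_0)v(C_c(K))]$ and
\[
P=[R(A_0)v(C_c(K))R(A_0)^*]=[R(A_0)D_KR(A_0)^*],
\]
and symmetrically for $\YY$ and $Q$.
\item $Z=[R(A_0)S(B_0)]$.
\end{enumerate}
\end{prop}

\begin{proof}
The map in (1) preserves the actions and both inner products, and has dense range. We have $[ZZ^*]=[\XX J_\sigma\XX^*]$. If $J_\tau\subset J_\sigma$, this contains $[\XX J_\tau\XX^*]=P$. Conversely, if it equals $P$, then $J_\tau=[\XX^*P\XX]=[J_\tau J_\sigma J_\tau]\subset J_\sigma$. In the same way, $[Z^*Z]=Q$ if and only if $J_\sigma\subset J_\tau$.

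Since $P=[R(A_0)DR(A_0)^*]$, item (2) follows from \eqref{eq-D} and \eqref{eq-absorb}. The same two equations give
\[
Z=[R(A_0)DS(B_0)]=[R(A_0)D_HD_KS(B_0)]=[R(A_0)S(B_0)].\qedhere
\]
\end{proof}

For reduced crossed products there is a canonical realization. Represent $C$ faithfully and nondegenerately on a Hilbert space $\HH$ in such a way that $\tau$ and $\sigma$ are implemented by commuting continuous unitary representations $U$ and $V$. For an action $\alpha$ of $G$ on $C$ we write the regular representation on $L^2(G,\HH)$ in the form
\[
(\pi_G(c)\xi)(s)=\alpha_s(c)\xi(s),\qquad(\rho_r\xi)(s)=\Delta_G(r)^{1/2}\xi(sr).
\]
We identify a function $f:G\to M(C)$ with the operator $\Lambda_G(f):=\int_G\pi_G(f(r))\rho_r\,dr$ whenever the integrand is strongly continuous and has integrable norm. This is the integral operator with kernel
\begin{equation}\label{eq-kernel}
(s,r)\mapsto\Delta_G(s^{-1}r)^{1/2}\,\bar\alpha_s\bigl(f(s^{-1}r)\bigr),
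\end{equation}
and $C\rtimes_rG=[\Lambda_G(C_c(G,C))]$.

As in \cite{mey}, for $a\in A_1$ and $\xi\in C_c(H,\HH)$ we set $r_a\xi:=\int_H\tau_s(a)\xi(s)\,ds$. By \eqref{eq-kernel}, $(r_{a'}\xi\mid r_a\eta)=(\Lambda_H(\rip\tau{a,a'})\xi\mid\eta)$. Thus $r_a$ extends to a bounded operator $L^2(H,\HH)\to\HH$, with
\[
r_a^*r_{a'}=\Lambda_H(\rip\tau{a,a'}),\qquad(r_a^*h)(s)=\tau_s(a^*)h.
\]
The operator $r_{\sigma_t(a)}:=V_tr_a(1\otimes V_t^*)$ is given by the same formulas, whether or not $\sigma_t(a)\in A_1$. If $x$ and $y$ are $\sigma$-translates of elements of $A_1$, then
\[
E_\tau(xy^*):=r_xr_y^*=\int_H\tau_s(xy^*)\,ds
\]
as a weak integral. If $y\in\sigma_t(A_1)$ and $c\in\sigma_t(A_0)$, then $s\mapsto\tau_s(xy^*)c$ is integrable by (P1), so $E_\tau(xy^*)c\in C$. By density and taking adjoints, $E_\tau(xy^*)\in M(C)$. The notation agrees with (P2), and we may identify $X$ with $[r(A_0)]$. We extend $E_\sigma$ in the same way.

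In the \emph{regular realization}, $(\Pi,u\times v)$ is the regular representation on $\LL=L^2(H\times K,\HH)$, the other spaces are $\LL'=L^2(K,\HH)$ and $\LL''=L^2(H,\HH)$, and
\[
(R_a\xi)(t)=r_{\sigma_t(a)}\xi(\cdot,t),\qquad(S_b\eta)(s,t)=\tau_s\sigma_t(b)\eta(s).
\]
For $f\in L^1(H,C)$, the operator $(\Pi\rtimes u)(f)$ acts on $\xi(\cdot,t)$ as $\Lambda_H(\sigma_t\circ f)$. This gives the first equation in \eqref{eq-real}. Since $(R_a^*\zeta)(s,t)=\tau_s\sigma_t(a^*)\zeta(t)$, the boundedness of $S_b$ and the second equation follow on exchanging the groups. Direct substitution gives
\begin{align}
R_zv_tR_w^*&=\pi_K\bigl(E_\tau(z\sigma_t(w^*))\bigr)\rho_t&&\text{for $z,w\in A_1$,}\label{eq-RvR}\\
S_z^*u_sS_w&=\pi_H\bigl(E_\sigma(z^*\tau_s(w))\bigr)\rho_s&&\text{for $z,w\in B_1$.}\label{eq-SuS}
\end{align}

In this realization $D=C\rtimes_r(H\times K)$. The maps $a\otimes d\mapsto R_ad$ and $d\otimes b\mapsto dS_b$ preserve inner products, so
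\begin{equation}\label{eq-XY}
\XX\cong X\otimes_{C\rtimes_rH}D,\qquad\YY\cong D\otimes_{C\rtimes_rK}Y.
\end{equation}
Also $J_\tau=[DI_\tau D]$ and $J_\sigma=[DI_\sigma D]$. For $f\in L^1(K,C)$ we have the weak integral
\[
R_a(\Pi\rtimes v)(f)R_{a'}^*=\int_H(\tau\rtimes\id)_s\bigl(\pi_K(a)\Lambda_K(f)\pi_K(a'^*)\bigr)\,ds.
\]
By Proposition~\ref{prop-tensor}(2), $P$ is therefore the closed span of the averages over $H$ of the elements of $A_0(C\rtimes_rK)A_0$. This is the generalized fixed-point algebra for the proper structure which $A_0$ induces on $C\rtimes_rK$ (see \cite[Corollary~2.10]{be-rie}). Accordingly we write
\[
(C\rtimes_rK)^\tau:=P\quad\text{and}\quad(C\rtimes_rH)^\sigma:=Q
\]
for the algebras of the regular realization.

Suppose now that $A_0$ is $\sigma$-invariant. We have
\[
\bar\sigma_t(E_\tau(aa'^*))=E_\tau(\sigma_t(a)\sigma_t(a')^*),\qquad
\rip\tau{\sigma_t(a),\sigma_t(a')}=\sigma_t\circ\rip\tau{a,a'}.
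\]
So $\bar\sigma$ preserves $C^\tau$, and $\sigma$ extends to a compatible action on $X$ by isometries. Neither action need be continuous. Condition (c) below is the continuity hypothesis of \cite{hrw}. The proof of the proposition is in Appendix~\ref{app-cts}.

\begin{prop}\label{prop-cts}
If $A_0$ is $\sigma$-invariant, then the following are equivalent:
\begin{enumerate}
\item[(a)] the action $\bar\sigma$ of $K$ on $C^\tau$ is continuous;
\item[(b)] the action $\sigma$ of $K$ on $X$ is continuous;
\item[(c)] $t\mapsto\rip\tau{\sigma_t(a),a}\in C\rtimes_rH$ is continuous for each $a\in A_0$.
\end{enumerate}
They hold if $C^\tau$ is $\sigma$-unital, if $H$ is compact, or if $K$ is discrete.
\end{prop}

\begin{prop}\label{prop-identify}
Suppose that $A_0$ is $\sigma$-invariant and that $\bar\sigma$ is continuous on $C^\tau$. Then $(C\rtimes_rK)^\tau=C^\tau\rtimes_rK$, and in the regular realization $\XX$ is the crossed-product bimodule $X\rtimes_rK$ of Combes \cite{com}.
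\end{prop}

\begin{proof}
By Proposition~\ref{prop-tensor}(2) and \eqref{eq-RvR}, $P$ is the closed span of the functions
\[
t\mapsto\phi(t)E_\tau(a\sigma_t(a'^*)),\qquad\phi\in C_c(K),\ a,a'\in A_0.
\]
These belong to $C_c(K,C^\tau)$ by Proposition~\ref{prop-cts}(b). Their span is a $C_c(K)$-module whose values at each $t$ are dense in $C^\tau$. A partition of unity shows that it is dense in $L^1(K,C^\tau)$, so $P=C^\tau\rtimes_rK$.

The linking algebra
$L=\bigl(\begin{smallmatrix}C^\tau&X\\X^*&C\rtimes_rH\end{smallmatrix}\bigr)$
acts faithfully on $\HH\oplus L^2(H,\HH)$, and $K$ acts continuously on $L$. The bimodule $X\rtimes_rK$ is the upper right corner of $L\rtimes_rK$. In the regular representation of $L\rtimes_rK$ on $\LL'\oplus\LL$, the diagonal corners become $P$ and $D$, and $t\mapsto\phi(t)r_a$ becomes $R_av(\phi)$. So the upper right corner becomes $\XX$, by Proposition~\ref{prop-tensor}(2).
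\end{proof}

\section{The Concrete Bimodule}\label{sec-concrete}

Let $Z_0:=\spn A_0B_0$. This is a dense subspace of $C$ contained in $A_1\cap B_1$. By Proposition~\ref{prop-tensor}(3), the tensor-product bimodule is densely spanned by the operators $R_aS_b$. We show next that these depend only on $ab$.

\begin{prop}\label{prop-core}
In any realization there is a linear map $T:Z_0\to Z$ with dense range such that $T_{ab}=R_aS_b$ for $a\in A_0$ and $b\in B_0$. For $z,w\in Z_0$,
\begin{align}
T_zT_w^*&=\int_K\Delta_K(t)^{-1/2}R_zv_tR_w^*\,dt,\label{eq-TT1}\\
T_z^*T_w&=\int_H\Delta_H(s)^{-1/2}S_z^*u_sS_w\,ds.\label{eq-TT2}
\end{align}
The integrands have integrable norms, with or without the modular functions.
\end{prop}

\begin{proof}
Let $a,a'\in A_0$ and $b,b'\in B_0$. Covariance and Lemma~\ref{lem-module} give
\[
R_a\Pi\bigl(b\sigma_t(b'^*)\bigr)v_tR_{a'}^*=R_a\Pi(b)v_t\Pi(b')^*R_{a'}^*=R_{ab}v_tR_{a'b'}^*.
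\]
The norm of this operator is at most $\|R_a\|\,\|R_{a'}\|\,\|b\sigma_t(b'^*)\|$. By (P1) for $\sigma$, this bound is integrable with or without the factor $\Delta_K(t)^{-1/2}$. Integrating and using \eqref{eq-real}, we get
\[
(R_aS_b)(R_{a'}S_{b'})^*=\int_K\Delta_K(t)^{-1/2}R_{ab}v_tR_{a'b'}^*\,dt.
\]
Now let $z=\sum_ia_ib_i$ and $N=\sum_iR_{a_i}S_{b_i}$. Since $R$ is linear on $A_1$,
\[
NN^*=\int_K\Delta_K(t)^{-1/2}R_zv_tR_z^*\,dt.
\]
In particular $N=0$ when $z=0$. So $T$ is well defined, and \eqref{eq-TT1} holds by sesquilinearity. Equation \eqref{eq-TT2} follows in the same way from
\[
S_b^*\Pi\bigl(a^*\tau_s(a')\bigr)u_sS_{b'}=S_{ab}^*u_sS_{a'b'}.
\]
The range of $T$ is dense in $Z$ by Proposition~\ref{prop-tensor}(3).
\end{proof}

In the regular realization, evaluating $(S_b\eta\mid R_a^*\zeta)$ shows that
\begin{equation}\label{eq-T}
(T_z\eta\mid\zeta)=\int_K\int_H\bigl(\tau_s\sigma_t(z)\eta(s)\mid\zeta(t)\bigr)\,ds\,dt
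\end{equation}
for $\eta\in C_c(H,\HH)$ and $\zeta\in C_c(K,\HH)$. The kernel is continuous, so $T$ is injective. For discrete groups, $\|T_{ab}\|\le\|a\|_X\|b\|_Y$ is the inequality of Livshits mentioned in the introduction. We can now state the main theorem.

\begin{thm}\label{thm-main}
Let $\tau:H\to\Aut C$ and $\sigma:K\to\Aut C$ be commuting actions which are proper with respect to $A_0$ and $B_0$, respectively. Put $Z_0=\spn A_0B_0$ and $D=C\rtimes_r(H\times K)$.
\begin{enumerate}
\item \textup{(Concrete bimodule)} For $z,w\in Z_0$ the functions
\begin{align}
\lip P{z,w}(t)&:=\Delta_K(t)^{-1/2}E_\tau\bigl(z\sigma_t(w^*)\bigr),\label{eq-lip}\\
\rip Q{z,w}(s)&:=\Delta_H(s)^{-1/2}E_\sigma\bigl(z^*\tau_s(w)\bigr)\label{eq-rip}
\end{align}
have integrable norms, and belong to $P=(C\rtimes_rK)^\tau$ and $Q=(C\rtimes_rH)^\sigma$. With these inner products $Z_0$ completes to a Hilbert $P$--$Q$ bimodule $\overline{Z_0}$.
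\item \textup{(Tensor decomposition)} There is an isomorphism of Hilbert bimodules
\[
X\otimes_{C\rtimes_rH}D\otimes_{C\rtimes_rK}Y\cong\overline{Z_0}
\]
taking $a\otimes ef\otimes b$ to $(a\cdot e)(f\cdot b)$ for $a\in A_0$, $b\in B_0$, $e\in\rip\tau{A_0,A_0}$ and $f\in\lip\sigma{B_0,B_0}$.
\item \textup{(Fullness)} $\overline{Z_0}$ is an imprimitivity bimodule if and only if $[DI_\tau D]=[DI_\sigma D]$. This holds if both actions are saturated.
\item \textup{(Crossed products)} Suppose that $A_0$ and $B_0$ are invariant under both actions, and that $\bar\sigma$ and $\bar\tau$ are continuous on $C^\tau$ and $C^\sigma$; the continuity is automatic if these algebras are $\sigma$-unital. Then $P=C^\tau\rtimes_rK$, $Q=C^\sigma\rtimes_rH$, and
\[
(X\rtimes_rK)\otimes_D(Y\rtimes_rH)\cong\overline{Z_0}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Use the regular realization. Substituting \eqref{eq-RvR} and \eqref{eq-SuS} in Proposition~\ref{prop-core} gives the integrability, and shows that
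\begin{equation}\label{eq-TTreg}
T_zT_w^*=\Lambda_K(\lip P{z,w}),\qquad T_z^*T_w=\Lambda_H(\rip Q{z,w}).
\end{equation}
Thus $T$ identifies the completion of $Z_0$ with $Z$, which proves (1). By Proposition~\ref{prop-tensor}(1) and \eqref{eq-XY}, $a\otimes d\otimes b\mapsto R_adS_b$ is an isomorphism of the tensor product in (2) onto $Z$. For $e=\rip\tau{a',a''}$ we have
\[
R_a(\Pi\rtimes u)(e)=R_aR_{a'}^*R_{a''}=\pi_K(E_\tau(aa'^*))R_{a''}=R_{a\cdot e},
\]
and likewise $(\Pi\rtimes v)(f)S_b=S_{f\cdot b}$. This proves (2). Item (3) is contained in Proposition~\ref{prop-tensor}(1). Item (4) follows from Propositions~\ref{prop-cts} and~\ref{prop-identify} and their mirror images.
\end{proof}

To describe the module actions, we define $T_z$ by \eqref{eq-T} for every $z\in C$ for which that form is bounded. We regard $z$ as an element of $\overline{Z_0}$ when $T_z\in Z$. If $m$ and $m'$ are multipliers fixed by $\bar\tau$ and $\bar\sigma$, respectively, then \eqref{eq-T} gives
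\begin{align*}
\pi_K(m)T_z&=T_{mz},&\rho_tT_z&=\Delta_K(t)^{1/2}T_{\sigma_t(z)},\\
T_z\pi_H(m')&=T_{zm'},&T_z\rho_s&=\Delta_H(s)^{-1/2}T_{\tau_s^{-1}(z)}.
\end{align*}
So in the situation of item (4), $f\in C_c(K,C^\tau)$ and $g\in C_c(H,C^\sigma)$ act by
\begin{equation}\label{eq-actions}
\begin{split}
f\cdot z&=\int_Kf(t)\sigma_t(z)\Delta_K(t)^{1/2}\,dt,\\
z\cdot g&=\int_H\tau_s^{-1}\bigl(zg(s)\bigr)\Delta_H(s)^{-1/2}\,ds.
\end{split}
\end{equation}

\begin{cor}\label{cor-main}
Let $\tau$ and $\sigma$ be commuting actions, both proper and saturated with respect to $C_0$. Suppose that $C^\tau\rtimes_rK$ and $C^\sigma\rtimes_rH$ exist, that is, that the actions on $C^\tau$ and $C^\sigma$ are continuous.
\begin{enumerate}
\item With the operations \eqref{eq-lip}, \eqref{eq-rip} and \eqref{eq-actions}, the dense $*$-subalgebra $C_0^2$ completes to a $C^\tau\rtimes_rK$--$C^\sigma\rtimes_rH$ imprimitivity bimodule isomorphic to $(X\rtimes_rK)\otimes_D(Y\rtimes_rH)$.
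\item If \eqref{eq-lip} and \eqref{eq-rip} are integrable for all $z,w\in C_0$, then $C_0$ has the same completion.
\end{enumerate}
\end{cor}

\begin{proof}
Item (1) is the case $A_0=B_0=C_0$ of the theorem. For (2), let $z,w\in C_0$, and put $T'_z\zeta:=\int_Kr_{\sigma_t(z)}^*\zeta(t)\,dt$ for $\zeta\in C_c(K,\HH)$. The right-hand side of \eqref{eq-T} is $(\eta\mid T'_z\zeta)$. By \eqref{eq-kernel}, the bounded operator $\Lambda_K(\lip P{z,w})$ has kernel $(t,t')\mapsto r_{\sigma_t(z)}r_{\sigma_{t'}(w)}^*$. Hence
\[
(T'_w\zeta\mid T'_z\zeta')=\bigl(\Lambda_K(\lip P{z,w})\zeta\mid\zeta'\bigr).
\]
So $T_z$ is bounded, and the first equation in \eqref{eq-TTreg} holds on $C_0$. The second holds by symmetry. In particular $T_zT_w^*\in P$ and $T_z^*T_w\in Q$.

Since $C_0^2\subset C_0$, it follows that $T_zZ^*\subset P$, and then $T_zQ\subset[T_zZ^*Z]\subset Z$. Let $(e_i)$ be an approximate identity for $Q$. Because $T_z^*T_z\in Q$, we have $T_z=\lim_iT_ze_i\in Z$.
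\end{proof}

The assumption in item (2) is implied by conditions (2a) and (2b) of \cite[Theorem~3.7]{hrw}. So the conclusion of \cite[Theorem~3.7(3)]{hrw} holds as it stands when (2c), (2d), (3a) and (3b) are deleted.

\section{Full Crossed Products}\label{sec-full}

In this section $A_0$ and $B_0$ are invariant under both actions. For universal fixed-point algebras to be defined, the inner products must be positive in the full crossed products. So we assume that
\begin{equation}\label{eq-pos}
\rip\tau{a,a}\ge0\text{ in }C\rtimes H\quad\text{and}\quad\lip\sigma{b,b}\ge0\text{ in }C\rtimes K
\end{equation}
for all $a\in A_0$ and $b\in B_0$. Rieffel's algebraic identities hold in $L^1(H,C)$. The closed span of $\rip\tau{A_0,A_0}$ in $C\rtimes H$ is invariant under multiplication by $C$ and $H$, and so is an ideal. Thus $A_0$ completes to a right Hilbert $C\rtimes H$-module $X_u$. We put $C^\tau_u:=\KK(X_u)$, and define $Y_u$ and $C^\sigma_u$ symmetrically.

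The map $a_0+\sum a_ic_i\mapsto a_0+\sum a_i\cdot i_C(c_i)$ from $A_1$ to $X_u$ preserves inner products, and in particular is well defined. Likewise $B_1$ maps into $Y_u$. As before, $K$ acts on $X_u$ and $C^\tau_u$, and $H$ acts on $Y_u$ and $C^\sigma_u$.

\begin{thm}\label{thm-full}
Suppose that \eqref{eq-pos} holds and that the actions on $C^\tau_u$ and $C^\sigma_u$ are continuous. Then for $z,w\in Z_0$ the functions
\[
t\mapsto\Delta_K(t)^{-1/2}\lip{C^\tau_u}{z,\sigma_t(w)}
\quad\text{and}\quad
s\mapsto\Delta_H(s)^{-1/2}\rip{C^\sigma_u}{z,\tau_s(w)}
\]
are integrable. With these inner products $Z_0$ completes to a Hilbert $C^\tau_u\rtimes K$--$C^\sigma_u\rtimes H$ bimodule isomorphic to
\[
(X_u\rtimes K)\otimes_{C\rtimes(H\times K)}(Y_u\rtimes H).
\]
It is an imprimitivity bimodule if $X_u$ and $Y_u$ are full over $C\rtimes H$ and $C\rtimes K$.
\end{thm}

\begin{proof}
The proof of (a)$\Rightarrow$(b) in Appendix~\ref{app-cts} applies to any crossed-product norm dominated by the $L^1$-norm. So $K$ acts continuously on $X_u$ and on its linking algebra $L$. By \cite{com}, $L\rtimes K$ is the linking algebra of $X_u\rtimes K$. Its diagonal corners are $C^\tau_u\rtimes K$ and $C\rtimes(H\times K)$, and the second of these is full.

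Take a faithful nondegenerate representation $\Pi\rtimes(u\times v)$ of $C\rtimes(H\times K)$ on $\LL$. It induces a faithful representation $\Phi\rtimes(v'\oplus v)$ of $L\rtimes K$ on a space $\LL'\oplus\LL$. For $a\in A_1$ let $R_a:\LL\to\LL'$ be the image under $\Phi$ of $a\in X_u$. Construct $S$ from $Y_u$ in the same way. This is a realization with $D=C\rtimes(H\times K)$. By Proposition~\ref{prop-tensor}(2), $\XX=X_u\rtimes K$ and $\YY=Y_u\rtimes H$, so $P=C^\tau_u\rtimes K$ and $Q=C^\sigma_u\rtimes H$. Covariance gives
\[
R_zv_tR_w^*=\Phi\bigl(\lip{C^\tau_u}{z,\sigma_t(w)}\bigr)v'_t,
\]
and similarly for $S$. Since $\Phi$ is isometric, the theorem follows from Propositions~\ref{prop-core} and~\ref{prop-tensor}(1).
\end{proof}

\begin{remark}
In the weakly proper setting of \cite[\S4]{hrw} and \cite{be-imp}, there is a space $\Omega$ with $C_0=\spn C_c(\Omega)CC_c(\Omega)$, and \eqref{eq-pos} holds by \cite[\S3]{be-imp}. In this case $C_0^2=C_0$. Indeed, each $x\in C_0$ lies in a $C^*$-algebra $[hCh]$ with $0\le h\in C_c(\Omega)$. This algebra is contained in $C_0$, and $x$ is a product of two of its elements. So we complete the same space as those papers do. We have not considered the exotic norms of \cite{be-imp}.
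\end{remark}

\section{Examples}\label{sec-ex}

Two of our examples are actions on the compact operators, a source of counterexamples which goes back to Meyer \cite{mey}; see also \cite{be-rie}. We write $\theta_{\xi,\eta}\zeta=(\zeta\mid\eta)\xi$. For a unitary representation $U$ of $G$ we put
\[
c_{\xi,\eta}(s):=(U_s\eta\mid\xi),\qquad L_\xi f:=\int_Gf(s)U_s\xi\,ds\quad(f\in C_c(G)).
\]

\begin{lemma}\label{lem-compacts}
Let $\DD$ be a dense $U$-invariant subspace of $\HH$. Suppose that for all $\xi,\eta\in\DD$ the functions $c_{\xi,\eta}$ and $\Delta_G^{-1/2}c_{\xi,\eta}$ are integrable and $U(\overline{c_{\xi,\eta}})\DD\subset\DD$. Then $\Ad U$ is a proper action on $\KK(\HH)$ with respect to $\spn\{\theta_{\xi,\eta}:\xi,\eta\in\DD\}$. Each $L_\xi$ is bounded on $L^2(G)$, the operator $L_\xi^*L_\eta$ has kernel $(s,r)\mapsto c_{\xi,\eta}(s^{-1}r)$, and $E_{\Ad U}(\theta_{\xi,\eta})=L_\xi L_\eta^*$. The action is saturated if the functions $\Delta_G^{-1/2}c_{\xi,\eta}$ span a dense subspace of $L^1(G)$.
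\end{lemma}

\begin{proof}
Condition (P1) follows from
\begin{equation}\label{eq-rankone}
\theta_{\xi,\xi'}^*\Ad U_s(\theta_{\eta,\eta'})=c_{\xi,\eta}(s)\,\theta_{\xi',\eta'}U_s^*.
\end{equation}
Expanding $(L_\eta f\mid L_\xi g)$ gives the stated kernel, and \eqref{eq-kernel} with $C=\mathbb C$ shows that $L_\xi$ is bounded. The operator $L_\xi L_\eta^*$ is the weak integral of $s\mapsto\theta_{U_s\xi,U_s\eta}$. It commutes with $U$ and sends $\zeta\in\DD$ to $U(\overline{c_{\zeta,\eta}})\xi\in\DD$, so (P2) holds. Finally, $f\mapsto(s\mapsto f(s)U_s^*)$ is an isometry of $L^1(G,\KK(\HH))$ onto itself, so the last assertion follows from \eqref{eq-rankone}.
\end{proof}

Let $\mathcal A$ be the space of functions $f$ on $H$ such that $\Delta_H^pf\in L^1(H)$ for every real $p$. It is a $*$-subalgebra of $L^1(H)$, closed under translations and complex conjugation. We prove the following lemma in Appendix~\ref{app-pf}.

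\begin{lemma}\label{lem-pf}
If $H$ is not compact, there is a nonnegative $k\in\mathcal A\cap L^2(H)$ with $k(s^{-1})=k(s)$ such that $F:f\mapsto f*k*k$ is a positive operator on $L^2(H)$ with $\|F\|=1$ and $\ker(1-F)=0$.
\end{lemma}

\begin{thm}\label{thm-discts}
For locally compact groups $H$ and $K$ the following are equivalent.
\begin{enumerate}
\item $H$ is compact or $K$ is discrete.
\item Whenever commuting actions $\tau$ of $H$ and $\sigma$ of $K$ are proper and saturated with respect to a common subalgebra $C_0$, the action $\bar\sigma$ is continuous on $C^\tau$.
\end{enumerate}
If \textup{(1)} fails, there is a counterexample to \textup{(2)} with $C=\KK(\HH)$, and $\HH$ is separable if the groups are second countable.
\end{thm}

\begin{proof}
That (1) implies (2) is part of Proposition~\ref{prop-cts}. So suppose that $H$ is not compact and $K$ is not discrete. We write $\lambda$ for both left regular representations.

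\emph{1. Vectors in $L^2(H)$.} Take $k$ and $F$ from Lemma~\ref{lem-pf}, and put $\kappa:=k*k$ and $\xi_n:=(1-F)^{1/2}F^{n/2}k$ for $n\ge0$. Since $F$ commutes with $\lambda$,
\[
a_n(s):=(\lambda_s\xi_n\mid\xi_n)=\bigl(\lambda_sk\mid(F^n-F^{n+1})k\bigr)=\kappa^{*(n+1)}(s)-\kappa^{*(n+2)}(s).
\]
Thus $a_n\in\mathcal A$. Because $F^n\to0$ strongly, $\sum_n\|\xi_n\|^2=\|k\|_2^2$ and $\sum_na_n=\kappa$ pointwise.

\emph{2. Vectors in $L^2(K)$.} Points of $K$ have measure zero. So we can choose compact symmetric neighborhoods $W_n$ of $e$ with $W_{n+1}^2\subset W_n$ and
\begin{equation}\label{eq-small}
\mu_K(W_n)\bigl(1+\|(\Delta_H^n+\Delta_H^{-n})a_n\|_1\bigr)\le2^{-n}.
\end{equation}
Then $N:=\bigcap_nW_n$ is a compact subgroup of measure zero. Let $\eta_n$ be the characteristic function of $NW_{n+2}$, normalized in $L^2(K)$, and put $b_n(t):=(\lambda_t\eta_n\mid\eta_n)$. Then $0\le b_n\le1$, $b_n=1$ on $N$, and $b_n$ vanishes off $NW_{n+2}^2N\subset W_n$.

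\emph{3. The actions.} Let $U_s=\lambda_s\otimes1$ and $V_t=1\otimes\lambda_t$ act on each summand of $\bigoplus_{n\ge-1}L^2(H)\otimes L^2(K)$. Let $\Xi$ consist of the vector $\xi:=\bigoplus_{n\ge0}\xi_n\otimes\eta_n$, together with the vectors $f\otimes g$ in the summand $n=-1$ for $f\in C_c(H)$ and $g\in C_c(K)$. Let $\mathcal M$ be the $*$-algebra of measures on $H$ spanned by the point masses and $\mathcal A$. Let $\mathcal N$ be the $*$-algebra of measures on $K$ spanned by the point masses and $C_c(K)$. Put
\[
\DD:=\spn\{U(\mu)V(\nu)\zeta:\mu\in\mathcal M,\ \nu\in\mathcal N,\ \zeta\in\Xi\}.
\]
We take $\HH:=\overline\DD$, $C:=\KK(\HH)$, $\tau:=\Ad U$, $\sigma:=\Ad V$, and $C_0:=\spn\{\theta_{\zeta,\zeta'}:\zeta,\zeta'\in\DD\}$.

We claim that the coefficients of $U$ on $\DD$ belong to $\mathcal A$. Each is a sum of functions
\[
s\mapsto\iint c(r^{-1}sr')\,d\bar\mu(r)\,d\mu'(r'),\quad\text{where}\quad c(s)=(U_sV(\nu)\zeta'\mid\zeta),
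\]
with $\mu,\mu'\in\mathcal M$, $\nu\in\mathcal N$ and $\zeta,\zeta'\in\Xi$. Since
\[
\int_H|c(r^{-1}sr')|\Delta_H(s)^p\,ds=\Delta_H(r)^p\Delta_H(r')^{-p-1}\|\Delta_H^pc\|_1,
\]
it suffices to see that $c\in\mathcal A$. Unless $\zeta=\zeta'=\xi$, we have $c\in C_c(H)$. In the remaining case,
\[
c=\sum_n\Bigl(\int_Kb_n\,d\nu\Bigr)a_n.
\]
If $\nu=\delta_t$ with $t\in N$, then $c=\kappa$. If $\nu=\delta_t$ with $t\notin N$, then the sum is finite. If $\nu$ has density $\phi\in C_c(K)$, then $|\int b_n\,d\nu|\le\|\phi\|_\infty\mu_K(W_n)$, and $c\in\mathcal A$ by \eqref{eq-small}. This proves the claim.

The coefficients of $V$ on $\DD$ belong to $C_c(K)$, because the measures in $\mathcal N$ have compact support and
$(V_tU(\mu)\xi\mid\xi)=\sum_n(\lambda(\mu)\xi_n\mid\xi_n)b_n(t)$
vanishes off $W_0$. The space $\DD$ is invariant under $U(\mathcal M)$ and $V(\mathcal N)$. So Lemma~\ref{lem-compacts} shows that $\tau$ and $\sigma$ are proper with respect to $C_0$. For $G=H$ and $G=K$, the functions $\Delta_G^{-1/2}c_{\zeta,\zeta'}$ arising from the summand $n=-1$ include all convolutions of two elements of $C_c(G)$. Hence both actions are saturated.

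\emph{4. Discontinuity.} Form the operators $L_\zeta$ using $U$, and let $d:=E_\tau(\theta_{\xi,\xi})=L_\xi L_\xi^*\in C^\tau$. Then $\bar\sigma_t(d)=L_{V_t\xi}L_{V_t\xi}^*$. The operator $F^m$ has kernel $(s,r)\mapsto\kappa^{*m}(s^{-1}r)$. Comparing kernels, we find that $L_\xi^*L_\xi=F$, and that for $t\notin N$
\[
L_\xi^*L_{V_t\xi}=q_t(F),\qquad q_t(x):=\sum_nb_n(t)x^{n+1}(1-x).
\]
Here $q_t$ is a real polynomial with $q_t(1)=0$. Since $\|L_\xi\|=1$ and $1$ is in the spectrum of $F$,
\[
\|d-\bar\sigma_t(d)\|\ge\|L_\xi^*(d-\bar\sigma_t(d))L_\xi\|=\|F^2-q_t(F)^2\|\ge1
\]
for all $t\notin N$. The null set $N$ is not a neighborhood of $e$, so $\bar\sigma$ is not continuous on $C^\tau$.
\end{proof}

For these actions $C^\tau\rtimes_rK$ does not exist, but Theorem~\ref{thm-main} still completes $C_0^2$ to an imprimitivity bimodule between $(C\rtimes_rK)^\tau$ and $(C\rtimes_rH)^\sigma$. Next we show that $C_0^2$ cannot be replaced by $C_0$ in Corollary~\ref{cor-main}(1).

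\begin{example}
Let $C=c_0(\Z^2)$, and let $H=K=\Z$ act by translation in the first and second variables. For $j\ge1$ put $I_j:=\{m\in\Z:2\cdot8^j\le m<3\cdot8^j\}$, and let
\[
x:=\sum_{j\ge1}4^{-j}\,1_{I_j\times I_j}.
\]
Let $C_0$ consist of the functions whose modulus is dominated by a finite sum of translates of $x$. It is an invariant $*$-ideal in $\ell^\infty(\Z^2)$, it lies in $C$, and it contains the finitely supported functions.

Fix $n\in\Z$. In the expansion
\[
x\,\tau_s\sigma_n(x)=\sum_{i,j}4^{-i-j}\,1_{(I_i\cap(I_j+s))\times(I_i\cap(I_j+n))}
\]
only finitely many pairs $i\ne j$ can contribute, each for finitely many $s$. The terms with $i=j$ contribute at most $\sum_j2\cdot8^j16^{-j}$ to $\sum_s\|x\,\tau_s\sigma_n(x)\|_\infty$. So this sum is finite, and (P1) holds for $\tau$.

The sum $\sum_mx(m,n)^2$ is $2^{-j}$ for $n\in I_j$, and is $0$ if $n$ lies in no $I_j$. Hence $E_\tau(C_0C_0)$ consists of $c_0$-functions of the second variable, (P2) holds, and $C^\tau=c_0(\Z)$. The finitely supported functions already give saturation. The same is true for $\sigma$ by symmetry, so Corollary~\ref{cor-main}(1) applies.

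Suppose that some element of $C^\tau\rtimes_r\Z=\KK(\ell^2(\Z))$ had the Fourier coefficients $t\mapsto E_\tau(x\sigma_t(x^*))$ prescribed by \eqref{eq-lip}. Its matrix would be $(n,n')\mapsto\sum_mx(m,n)x(m,n')$, which equals $2^{-j}$ on $I_j\times I_j$. Its norm would then be at least $2^{-j}8^j$ for every $j$. So there is no such element.
\end{example}

Finally, the invariance assumption in Theorem~\ref{thm-main}(4) cannot be weakened to invariance of $C^\tau$ and $C^\sigma$.

\begin{example}
On $\HH=L^2([0,1],\mathbb C^2)$ let $V:=\operatorname{diag}(1,-1)$, let $\Gamma$ be multiplication by $e^{\pi ix}V$, and let $U:=\Gamma^2$. Then $\tau=\Ad U$ and $\sigma=\Ad V$ define commuting actions of $H=\Z$ and $K=\Z/2$ on $C=\KK(\HH)$. The vectors $e_n(x)=2^{-1/2}e^{\pi inx}(1,(-1)^n)$ form an orthonormal basis, and $\Gamma e_n=e_{n+1}$. Apply Lemma~\ref{lem-compacts} with $\DD=\spn\{e_n\}$ for $\tau$, and with $\DD=\HH$ for $\sigma$. Both actions are proper and saturated.

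The algebra $C^\sigma$ is the direct sum of the compact operators on the two eigenspaces of $V$, and both summands are $\tau$-invariant. So $C^\sigma\rtimes_r\Z$ has disconnected spectrum.

Identifying $e_{i+2k}$ with $\delta_i\otimes\delta_k$ for $i=0,1$ gives $C^\tau=M_2\otimes C^*(U)$, which contains $\Gamma$. Multiplication by $e^{\pi ix}$ is a Borel function of $U$, so it commutes with $C^\tau$. Hence $\bar\sigma$ preserves $C^\tau$, and its generator acts there as $\Ad\Gamma$. Let $v$ be the canonical symmetry in $C^\tau\rtimes_r\Z/2$. Then $y:=\Gamma v$ is a central unitary with $y^2=U$, and the crossed product is $M_2\otimes C^*(y)$. The spectrum of $y$ squares onto $\mathbb T$, and the dual action shows that it is invariant under $-1$. So $C^\tau\rtimes_r\Z/2\cong M_2(C(\mathbb T))$. This has connected spectrum, and is not Morita equivalent to $C^\sigma\rtimes_r\Z$.
\end{example}

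\appendix

\section{Proof of Proposition~\ref{prop-cts}}\label{app-cts}

We need a form of the classical Baire category argument for semicontinuous functions.

\begin{lemma}\label{lem-baire}
Let $f$ be a continuous function from $K\times H$ to a Banach space such that each $f_t:=f(t,\cdot)$ is integrable. Let $W\subset K$ be open and nonempty, and let $\delta>0$. Then there are an open set $W'\subset W$ and $t_0\in W'$ such that $\|f_t-f_{t_0}\|_1\le4\delta$ for all $t\in W'$.
\end{lemma}

\begin{proof}
The number $\|f_t\|_1$ is the supremum of $\int_\Omega\|f_t(s)\|\,ds$ over compact sets $\Omega\subset H$. It is therefore a finite lower semicontinuous function of $t$. By Baire's theorem it has a finite supremum $M$ on some nonempty open $W_1\subset W$. Choose $t_0\in W_1$ and a compact $\Omega$ with $\int_\Omega\|f_{t_0}\|>M-\delta$, and let
\[
W':=\Bigl\{t\in W_1:\int_\Omega\|f_t-f_{t_0}\|<\delta\Bigr\}.
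\]
This is an open neighborhood of $t_0$. For $t\in W'$ we have $\int_\Omega\|f_t\|>M-2\delta$. So the integrals of $\|f_{t_0}\|$ and $\|f_t\|$ over $H\setminus\Omega$ are less than $\delta$ and $2\delta$, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cts}]
Clearly (b) implies (a) and (c). As in \cite[Lemma~2.1]{hrw}, (c) implies (b): expand $\rip\tau{\sigma_t(a)-a,\sigma_t(a)-a}$ and use the continuity of $\sigma\rtimes\id$ on $C\rtimes_rH$. For the remaining assertions, consider the following condition.
\begin{enumerate}
\item[($*$)] For all $a\in A_0$ and $\epsilon>0$ there are $d\in C^\tau$ and a nonempty open $W\subset K$ such that $\|\sigma_t(a)-d\cdot\sigma_t(a)\|_X\le\epsilon$ for $t\in W$.
\end{enumerate}

We claim that ($*$) implies (b). Since $\|\sigma_t(a)\|_X$ is independent of $t$, we may assume, after doubling $\epsilon$, that $d=\sum_{i=1}^nE_\tau(a_ic_i^*)$ with $a_i,c_i\in A_0$. Then $d\cdot\sigma_t(a)=\sum_ia_i\cdot\rip\tau{c_i,\sigma_t(a)}$, and so
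\[
\|d\cdot\sigma_t(a)-d\cdot\sigma_{t_0}(a)\|_X\le\sum_i\|a_i\|_X\,\bigl\|\rip\tau{c_i,\sigma_t(a)-\sigma_{t_0}(a)}\bigr\|_1.
\]
Apply Lemma~\ref{lem-baire} to the $C^n$-valued function $f(t,s)=(\rip\tau{c_i,\sigma_t(a)}(s))_i$. It gives an open $W'\subset W$ and $t_0\in W'$ such that the right-hand side is at most $\epsilon$ for $t\in W'$. Hence $\|\sigma_t(a)-\sigma_{t_0}(a)\|_X\le5\epsilon$ on $W'$. Since $\sigma_{t_0}$ is isometric, $\|\sigma_t(a)-a\|_X\le5\epsilon$ on the neighborhood $t_0^{-1}W'$ of $e$. As $A_0$ is dense in $X$, the claim follows.

Suppose that (a) holds. Choose $d\in C^\tau$ with $\|a-d\cdot a\|_X<\epsilon$. Then
\[
\|\sigma_t(a)-d\cdot\sigma_t(a)\|_X=\|a-\bar\sigma_t^{-1}(d)\cdot a\|_X<\epsilon
\]
for $t$ near $e$. So ($*$) holds, and (a) implies (b).

Suppose next that $C^\tau$ has a sequential approximate identity $(d_n)$. The sets
\[
\{t\in K:\|(1-d_n)r_{\sigma_t(a)}\|\le\epsilon\}
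\]
cover $K$. They are closed because $t\mapsto r_{\sigma_t(a)}=V_tr_a(1\otimes V_t^*)$ is strongly continuous. By Baire's theorem one of them has interior, and again ($*$) holds.

Finally, if $H$ is compact then $C^\tau\subset C$, so (a) holds. If $K$ is discrete there is nothing to prove.
\end{proof}

\section{Proof of Lemma~\ref{lem-pf}}\label{app-pf}

The group $H$ has an open subgroup $H_0$ which is $\sigma$-compact and not compact. To see this, take the subgroup generated by a compact neighborhood of $e$. If it is compact, it has infinite index, and we adjoin a sequence of elements from distinct cosets.

Choose nonzero nonnegative symmetric functions $k_j\in C_c(H_0)$ such that the sets $\{k_j>0\}$ cover $H_0$. Choose $\epsilon_j>0$ with
\[
\epsilon_j\bigl(\|k_j\|_\infty+\|k_j\|_2+\|(\Delta_H^j+\Delta_H^{-j})k_j\|_1\bigr)\le2^{-j}.
\]
Then $k:=\sum_j\epsilon_jk_j$ is symmetric, belongs to $\mathcal A\cap L^2(H)$, is strictly positive on $H_0$, and vanishes elsewhere. The operator $f\mapsto f*k$ on $L^2(H)$ is bounded because $\Delta_H^{-1/2}k$ is integrable. It is self-adjoint because its kernel is real and symmetric. After rescaling $k$, its square $F$ is positive and has norm $1$.

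The operator $F$ preserves each $L^2(sH_0)$ and commutes with left translations. So it remains to show that $F$ has no nonzero fixed vector in $L^2(H_0)$, where its kernel is strictly positive. We use the standard Perron--Frobenius argument (compare \cite[\S XIII.12]{rs}). If $\zeta=\zeta_+-\zeta_-$ is a real fixed vector, then
\[
\|\zeta\|^2=(F\zeta\mid\zeta)=\bigl(F|\zeta|\bigm||\zeta|\bigr)-4(F\zeta_+\mid\zeta_-)\le\|\zeta\|^2-4(F\zeta_+\mid\zeta_-).
\]
Thus $(F\zeta_+\mid\zeta_-)=0$, and $\zeta$ has constant sign. Suppose $\zeta\ge0$, and let $s\in H_0$. The fixed vector $\zeta-\lambda_s\zeta$ also has constant sign. Since $\zeta$ and $\lambda_s\zeta$ are nonnegative and have the same norm, they are equal. So $\zeta$ is invariant under $H_0$, and because $H_0$ is not compact, $\zeta=0$. The fixed space of $F$ is spanned by its real vectors, so $\ker(1-F)=0$.\qed

\begin{thebibliography}{99}

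\bibitem{aba} B. Abadie, \emph{Generalized fixed-point algebras of certain actions on crossed products}, Pacific J. Math. \textbf{171} (1995), 1--21.

\bibitem{be-imp} A. Buss and S. Echterhoff, \emph{Imprimitivity theorems for weakly proper actions of locally compact groups}, Ergodic Theory Dynam. Systems \textbf{35} (2015), 2412--2457; arXiv:1305.5100.

\bibitem{be-rie} A. Buss and S. Echterhoff, \emph{Rieffel proper actions}, J. Operator Theory \textbf{75} (2016), 49--73; arXiv:1409.3977.

\bibitem{chr} E. Christensen, \emph{On the complete boundedness of the Schur block product}, Proc. Amer. Math. Soc. \textbf{147} (2019); arXiv:1712.05285.

\bibitem{com} F. Combes, \emph{Crossed products and Morita equivalence}, Proc. London Math. Soc. (3) \textbf{49} (1984), 289--306.

\bibitem{hrw} A. an Huef, I. Raeburn and D. P. Williams, \emph{A symmetric imprimitivity theorem for commuting proper actions}, Canad. J. Math. \textbf{57} (2005), 983--1011; arXiv:math/0202046.

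\bibitem{kas} G. G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{liv} L. Livshits, \emph{Block-matrix generalizations of infinite-dimensional Schur products and Schur multipliers}, Linear and Multilinear Algebra \textbf{38} (1994), 59--78.

\bibitem{mey} R. Meyer, \emph{Generalized fixed point algebras and square-integrable group actions}, J. Funct. Anal. \textbf{186} (2001), 167--195; arXiv:math/0011076.

\bibitem{rae} I. Raeburn, \emph{Induced $C^*$-algebras and a symmetric imprimitivity theorem}, Math. Ann. \textbf{280} (1988), 369--387.

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, New York, 1978.

\bibitem{rie82} M. A. Rieffel, \emph{Applications of strong Morita equivalence to transformation group $C^*$-algebras}, Proc. Sympos. Pure Math., vol.~38, Part~1, Amer. Math. Soc., Providence, 1982, pp.~299--310.

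\bibitem{rie90} M. A. Rieffel, \emph{Proper actions of groups on $C^*$-algebras}, Mappings of Operator Algebras, Progr. Math., vol.~84, Birkh\"auser, Boston, 1990, pp.~141--182.

\end{thebibliography}

\end{document}
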